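# Convex learning of dynamic treatment regimes with censored data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an optimal multistage treatment regime can be learned by solving one convex program, without backward recursion and without a model for the outcome. For any number of stages and treatments, we construct concave Fisher consistent surrogates for the value of a regime. They satisfy a linear regret bound and can be chosen piecewise linear or infinitely differentiable. This answers a question of Laha, Sonabend-W, Mukherjee and Cai, for which the earlier evidence pointed to a negative answer. The same construction gives a single convex loss that is minimized by the optimal Q-functions of all stages. We also show that a smooth coercive convex loss with positive curvature in the later-stage score is never consistent, whatever the dimension of the scores. For censored survival data with a flexible number of stages, we obtain a polynomial-time algorithm that competes with the best regime in a possibly misspecified class. Censoring affects the leading term of its regret only through the estimation of one mean.

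## 1. Introduction

Patients with cancer or another chronic disease are treated in stages, and each treatment is chosen in light of the response to the earlier ones. A *dynamic treatment regime* describes this practice by a list of rules, one for each stage, that map the patient's history to a treatment. The statistical problem is to learn the regime with the largest mean outcome [Murphy (2003), Robins (2004)]. When the outcome is survival time, the number of stages varies between patients and follow-up is censored.

Goldberg and Kosorok (2012) adapted Q-learning to this setting. Their algorithm fits one regression per stage, from the last stage to the first. It is consistent if every regression model is correct and censoring is independent of the trajectory. They identified three shortcomings. The algorithm optimizes fit and not survival, so it can miss the best regime in its own class. Censoring may not depend on covariates. Finally, inverse weighting can be inefficient.

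The first shortcoming suggests maximizing the mean outcome directly. With one stage this is a weighted classification problem, and a concave surrogate turns it into a convex program with the correct solution [Zhao et al. (2012)]. Zhao et al. (2015) proposed a concave surrogate for all stages at once. Laha et al. (2024) showed that it is not Fisher consistent, that is, it can select the wrong regime even with unlimited data. They obtained the same conclusion for smooth strictly concave surrogates, and asked whether *any* concave surrogate is Fisher consistent. Laha et al. (2025) extended the negative results to more than two treatments, and concluded that model-free learning of a multistage regime is likely to require nonconvex optimization.

We show that it does not. For two stages and two treatments, the function
$$
\psi_0(x,y)=x+y-2(|x|-1)_+-(y-x-1)_+-(-y-x-1)_+ \tag{1.1}
$$
is concave, bounded above and Fisher consistent. Our main result, Theorem 6.1, gives such surrogates for any finite set of treatments and any bounded random number of stages. It bounds the regret by a constant multiple of the surrogate regret, and it covers infinitely differentiable surrogates.

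Two further results concern the reach of convexity. Theorem 6.2 replaces the backward recursion of Q-learning by one convex loss, whose excess risk dominates the squared error of the Q-functions at all stages. Theorem 6.4 explains why the usual smooth losses fail: a smooth coercive convex loss can be consistent only if its Hessian in the later-stage score degenerates somewhere.

The last contribution addresses the three shortcomings above. We reduce the search for a regime to the estimation of one vector-valued mean under one fixed regime, followed by a convex program. The resulting regime competes with every member of a class that need not contain the optimum (Theorem 6.5), and it is universally consistent when the class grows (Corollary 6.6). Any estimator of the mean may be used, including an efficient one that allows history-dependent censoring. In finite dimensions the remaining error is of order $(\log n)/n$ (Theorem 6.5 and Corollary 6.7).

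Section 2 describes the difficulty and reviews earlier work. Section 3 sets out the notation, and Section 4 introduces an auxiliary problem in which the value is linear. The algorithm appears in Section 5 and the theoretical results in Section 6. Section 7 gives examples and Section 8 concludes. A concentration lemma is proved in the Appendix.

## 2. Surrogate values

### 2.1. Simultaneous learning

Consider two stages with treatments $A_t=\pm1$, and let the rule at stage $t$ be the sign of a score $g_t$ computed from the history. Apart from ties, the value of this regime is a weighted mean of $1\{A_1g_1>0\}1\{A_2g_2>0\}$. Simultaneous outcome weighted learning replaces this product by $\psi(A_1g_1,A_2g_2)$. If $\psi$ is concave and the scores are linear in their parameters, the empirical problem is a convex program.

### 2.2. The challenge with more than one stage

Let $Q_+$ and $Q_-$ be the mean outcomes of the two treatments at a second-stage history. After the second score has been optimized, the first stage sees
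$$
\sup_y\{Q_+\psi(x,y)+Q_-\psi(x,-y)\}. \tag{2.1}
$$
This quantity is then averaged over second-stage histories. Getting the sign of $Q_+-Q_-$ right is therefore not enough. The surrogate must pass the number $\max(Q_+,Q_-)$ back to the first stage. The surrogate $-e^{-x-y}$, for example, passes back $\sqrt{Q_+Q_-}$ [Laha et al. (2024)].

### 2.3. Review of existing approaches

Stagewise methods avoid the difficulty by backward recursion. They include Q-learning [Murphy (2005), Goldberg and Kosorok (2012)], backward outcome weighted learning [Zhao et al. (2015), Rockwell, Kosorok and Freeman (2026)], and the survival forests of Cho et al. (2023), which allow dependent censoring. Sakaguchi (2024) obtains doubly robust root-$n$ regret by backward induction, assuming that the later-stage classes are correctly specified. Without some such assumption, backward induction need not find the best regime in a class.

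The consistent simultaneous methods have been nonconvex. Xue et al. (2022) and Laha et al. (2024, 2025) use products of stagewise surrogates, and the regret bounds of Laha et al. require the optimization error to be small. The doubly robust search of Zhang et al. (2013) is also nonconvex, and its nuisance functions change with the candidate regime.

Our parametrization is the *sequence form* of game theory [Koller and Megiddo (1992), von Stengel (1996)], a relative of the linear programs for Markov decision processes [Manne (1960)]. Abbasi-Yadkori, Bartlett and Malek (2014) penalize the constraints of such a program when the transition law is known. Nachum et al. (2019) use a regularized version of the same duality in a min–max method, and Mehta and Meyn (2020) give a convex form of Q-learning for deterministic systems. In a Markov formulation, the constraints involve the transition law. A full history, however, has only one predecessor. The constraints can then be checked along a single trajectory, and this is what allows us to build them into a loss function.

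With one stage, our piecewise linear surrogate resembles the multicategory hinge loss of Lee, Lin and Wahba (2004). Linear regret bounds for single decisions were studied by Frongillo and Waggoner (2021) for polyhedral losses and by Cao et al. (2025) for smooth ones. The idea of competing with a nonconvex class by embedding it in a kernel ball is taken from Shalev-Shwartz, Shamir and Sridharan (2011).

## 3. Preliminaries

A trajectory is a sequence $H_1,A_1,H_2,\dots,A_{\bar T},H_{\bar T+1}$. The treatments $A_t$ lie in a set $\mathcal A$ with $k\ge2$ elements. The history $H_{t+1}$ consists of $(H_t,A_t)$ and everything recorded during stage $t$, including its duration. The number of stages satisfies $1\le\bar T\le T$, and the event $\{t\le\bar T\}$ is determined by $H_t$. The outcome $Y$ is the survival time truncated at $\tau$. We use only that $Y$ is a function of $H_{\bar T+1}$ with values in $[0,\tau]$. No Markov property is assumed.

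All functions are measurable. We suppress the history, writing $f_t(a)$ for $f_t(H_t,a)$. Unless stated otherwise, $\sum_t$ and $\prod_t$ run over $1\le t\le\bar T$. We write $x_+=\max(x,0)$ and $x_-=(-x)_+$.

In the data, treatment $a$ is assigned at stage $t$ with probability $p_t(a)\ge1/L$. Put $W_0=1$, $W_t=\prod_{j\le t}p_j(A_j)^{-1}$ and $W=W_{\bar T}$. Conditioning on $H_t$ gives, for bounded $g_t$,
$$
E[W_t\,g_t(A_t);\,t\le\bar T]=E\Big[W_{t-1}\sum_a g_t(a);\,t\le\bar T\Big]. \tag{3.1}
$$

A *regime* $\pi$ assigns treatment $a$ at stage $t$ with probability $\pi_t(a)$, which may depend on $H_t$. Its value is
$$
V(\pi)=E\Big[WY\prod_t\pi_t(A_t)\Big]. \tag{3.2}
$$
This is the mean outcome under $\pi$ when there is no unmeasured confounding. Set $V^*_{\bar T+1}=Y$, and for $t\le \bar T$ let
$$
Q_t^*(a)=E[V^*_{t+1}\mid H_t,A_t=a],\qquad V_t^*=\max_aQ_t^*(a).
$$
These Q-functions include the time already survived. The optimal value $V^*=E[V_1^*]$ is attained by a deterministic regime $\pi^*$ that maximizes $Q_t^*$ at each stage.

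Let $\delta$ indicate that the trajectory is observed to its end, and assume that
$$
G:=P(\delta=1\mid H_{\bar T+1})\ge K>0 .
$$
Then $E[X]=E[\delta X/G]$ for every integrable function $X$ of the trajectory. Censoring thus only changes the weights in the expectations below. If the censoring hazard depends only on the observed past, then $G$ is identified [van der Laan and Robins (2003)]. The sample consists of $n$ independent censored trajectories, and $\mathbb E_n$ denotes the sample mean.

A *score* $f$ is a collection of real functions $f_t(H_t,a)$. It defines the deterministic regime $\pi^f$ that chooses a maximizer of $f_t(\cdot)$, with ties broken in any fixed way. A *surrogate* is a function, bounded above, of the vectors $f_1(\cdot),\dots,f_{\bar T}(\cdot)\in\mathbb R^k$ and the treatments $A_1,\dots,A_{\bar T}$. We write it as $\psi(f)$, and call it concave if it is jointly concave in these vectors. Put
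$$
V_\psi(f)=E[WY\psi(f)],\qquad V_\psi^*=\sup_fV_\psi(f).
$$
Following Laha et al. (2024, 2025), $\psi$ is *Fisher consistent* if, for every distribution, $V_\psi(f^{(j)})\to V_\psi^*$ implies $V(\pi^{f^{(j)}})\to V^*$.

## 4. The auxiliary problem

In this section we replace regimes by signed plans, in which the value is linear, and relate the two problems.

A *signed plan* is a collection of real functions $z_t(H_t,a)$ such that
$$
\sum_az_t(a)=u_{t-1},\qquad\text{where }u_0=1\text{ and }u_t=z_t(A_t). \tag{4.1}
$$
Every regime has a nonnegative plan
$$
z^\pi_t(a)=\pi_t(a)\prod_{j<t}\pi_j(A_j),
$$
and for this plan (3.2) reads $V(\pi)=E[WYu_{\bar T}]$.

Every score defines a signed plan by the recursion
$$
z_t(a)=f_t(a)-\frac1k\sum_bf_t(b)+\frac{u_{t-1}}k . \tag{4.2}
$$
The map from $f$ to $z$ is affine. It is onto, since a signed plan used as a score is mapped to itself.

Call $\rho:\mathbb R\to[0,\infty)$ a *penalty* if it is convex, vanishes on $(-\infty,0]$, and satisfies $\rho(x)\ge x-c$ for some $c\ge0$. A penalty is nondecreasing. Examples are $x_+$, $x_+^2$, and the infinitely differentiable function $x\mapsto\int_0^{x_+}2e^{-1/s}\,ds$. Define
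$$
\psi_\rho(f)=u_{\bar T}-\sum_t\sum_a\rho(-z_t(a)). \tag{4.3}
$$
This function is concave, and it is as smooth as $\rho$. For $\rho(x)=x_+$ we call it the *hinge surrogate* and write
$$
\psi_h(f)=u_{\bar T}-N,\qquad N=\sum_tN_t,\qquad N_t=\sum_az_t(a)_- .
$$

Besides $\pi^f$, a score defines a randomized regime $\sigma^f$ by
$$
\sigma^f_t(a)=\frac{z_t(a)_+}{\sum_bz_t(b)_+}.
$$
If the denominator is zero, $\sigma^f_t$ is uniform.

**Lemma 4.1.** *Let $f$ be a score.*

*(a) On every trajectory, $\psi_h(f)\le\prod_t\sigma^f_t(A_t)$, with equality if $N=0$.*

*(b) For every regime $\pi$ there is a score $\tilde f$ such that, for every penalty $\rho$ and on every trajectory,*
$$
\psi_\rho(\tilde f)\ge\psi_\rho(f)+k^{-T}\Big\{\prod_t\pi_t(A_t)-\prod_t\pi^f_t(A_t)\Big\}.
$$

*Proof.* (a) By (4.1), $\sum_bz_t(b)_+=u_{t-1}+N_t$. Hence
$$
u_t\le z_t(A_t)_+=\sigma_t^f(A_t)(u_{t-1}+N_t).
$$
Since $0\le\sigma^f_t\le1$, induction gives $u_t\le\prod_{j\le t}\sigma^f_j(A_j)+\sum_{j\le t}N_j$. If $N=0$, every step is an equality.

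(b) Let $z$ be the signed plan of $f$, and set
$$
\tilde z=z+k^{-T}(z^{\pi}-z^{\pi^f}).
$$
This is a signed plan, so it is the plan of the score $\tilde f=\tilde z$. We claim that $\tilde z_t(a)_-\le z_t(a)_-$ for all $t$ and $a$.

The plan $z^{\pi^f}$ takes only the values 0 and 1. Where it is 0, we have $\tilde z_t(a)\ge z_t(a)$. Where it is 1, each of $A_1,\dots,A_{t-1},a$ maximizes the score of its stage. A maximum is at least the average, so (4.2) gives
$$
z_t(a)\ge u_{t-1}/k\ge\dots\ge k^{-t}\ge k^{-T}.
$$
Hence $\tilde z_t(a)\ge0$ there, and the claim follows.

Consequently no penalty term in (4.3) increases. The term $u_{\bar T}$ changes by exactly the stated amount. ∎

Part (a) gives $\psi_h\le1$, and hence $\psi_\rho\le1+ckT$. So each $\psi_\rho$ is a concave surrogate in the sense of Section 3.

## 5. The convex learning algorithm

Let $\phi_t(H_t,a)$ be features in a separable Hilbert space $\mathbb H$, with $\|\phi_t\|\le1$. We use the scores $f_t^\theta(a)=\langle\theta,\phi_t(a)\rangle$ with $\|\theta\|\le B$. By (4.2), their plans are $z_t^\theta(a)=k^{-t}+\langle\theta,\zeta_t(a)\rangle$, where $\zeta_0=0$ and
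$$
\zeta_t(a)=\phi_t(a)-\frac1k\sum_b\phi_t(b)+\frac{\zeta_{t-1}(A_{t-1})}k .
$$
By induction, $\|\zeta_t(a)\|\le2(1-1/k)+2/k=2$. Write $N(\theta)$ and $\sigma^\theta$ for the quantities $N$ and $\sigma^f$ of the score $f^\theta$. Define
$$
m_0=E[WYk^{-\bar T}],\qquad m=E[WY\zeta_{\bar T}(A_{\bar T})],\qquad \Lambda=\tau L^T/K,
$$
and put $D(\theta)=E[\delta N(\theta)]$ and $D_n(\theta)=\mathbb E_n[\delta N(\theta)]$.

Since $WY\le\tau L^T$ and $G\ge K$, Lemma 4.1(a) gives
$$
V(\sigma^\theta)\ge V_{\psi_h}(f^\theta)\ge m_0+\langle\theta,m\rangle-\Lambda D(\theta). \tag{5.1}
$$
Both inequalities are equalities on
$$
\Theta_0=\{\theta:\|\theta\|\le B,\ N(\theta)=0\text{ a.s.}\}.
$$
The set $\Theta_0$ represents the regimes whose plans lie in our linear class.

The algorithm has three steps. First, compute an estimator $\hat m$ of $m$. Second, find
$$
\hat\theta\in\mathop{\arg\max}_{\|\theta\|\le B}\ \{\langle\theta,\hat m\rangle-2\Lambda D_n(\theta)\}. \tag{5.2}
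$$
Third, with $\hat f=f^{\hat\theta}$, return the randomized regime $\hat\sigma=\sigma^{\hat f}$ or the deterministic regime $\hat\pi=\pi^{\hat f}$.

The penalty in (5.2) carries no inverse probability weights. Apart from the bounds $L$ and $K$, the treatment and censoring mechanisms enter only through $\hat m$. Moreover, by (3.2), $m$ is the mean of the known vector $k^{\bar T}Y\zeta_{\bar T}(A_{\bar T})$ under the regime that randomizes uniformly. Any estimator of a mean under a fixed regime can therefore be used. The simplest is
$$
\hat m=\mathbb E_n\big[\delta WY\zeta_{\bar T}(A_{\bar T})/\hat G\big], \tag{5.3}
$$
where the $p_t$ are known and $\hat G\in[K,1]$ estimates $G$.

With slack variables, (5.2) is a second-order cone program with $O(nkT)$ constraints. Under (5.3), $\hat\theta$ can be taken in the span of the observed vectors $\zeta_t(a)$. The program can then be solved to any accuracy in polynomial time from kernel evaluations.

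## 6. Theoretical results

We first prove three results about losses, and then a finite sample bound for the algorithm.

**Theorem 6.1.** *For every penalty $\rho$, the concave surrogate $\psi=\psi_\rho$ is Fisher consistent. For every distribution and every score $f$,*
$$
V^*-V(\pi^f)\le k^T\{V_\psi^*-V_\psi(f)\}. \tag{6.1}
$$
*For the hinge surrogate $\psi=\psi_h$ we also have $V_\psi^*=V^*$ and*
$$
V^*-V(\sigma^f)\le V_\psi^*-V_\psi(f). \tag{6.2}
$$

*Proof.* The number $V_\psi^*$ is finite, because $\psi$ is bounded above and $V_\psi(0)\ge0$. We may assume that $V_\psi(f)>-\infty$. Apply Lemma 4.1(b) with $\pi=\pi^*$, multiply by $WY\ge0$ and take expectations. By (3.2),
$$
V_\psi^*\ge V_\psi(\tilde f)\ge V_\psi(f)+k^{-T}\{V^*-V(\pi^f)\}.
$$
This is (6.1), and it implies Fisher consistency.

For the hinge surrogate, Lemma 4.1(a) gives $V_\psi(f)\le V(\sigma^f)\le V^*$. The score $f=z^{\pi^*}$ has $V_\psi(f)=V^*$. Hence $V_\psi^*=V^*$, and (6.2) follows. ∎

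With $k_t$ treatments at stage $t$, the same proof applies with $k_1\cdots k_T$ in place of $k^T$.

The construction can also recover the Q-functions themselves. Let $q_t(H_t,a)$ be bounded candidates for $Q_t^*$, and let $f$ be a bounded score. Define $z_t$ by (4.2), but now with
$$
u_0=1,\qquad u_t=z_t(A_t)+q_t(A_t).
$$
Consider the risk
$$
\mathcal L(q,f)=E\Big[\sum_t\Big\{\tfrac12W_tq_t(A_t)^2+\tau W_{t-1}\sum_az_t(a)_-\Big\}-WYu_{\bar T}\Big].
$$
The integrand depends on a single trajectory and is jointly convex in $(q,f)$. Put $\|q\|^2=E\sum_tW_tq_t(A_t)^2$ and $\mathcal L^*=-V^*-\frac12\|Q^*\|^2$.

**Theorem 6.2.** *For all bounded $q$ and $f$,*
$$
\mathcal L(q,f)-\mathcal L^*\ge\tfrac12\|q-Q^*\|^2 .
$$
*For every bounded $q\ge0$, equality holds for some $f$. In particular, $\min\mathcal L=\mathcal L^*$, and every minimizer has $q=Q^*$ almost surely.*

*Proof.* Let $\Delta_t(a)=V_t^*-Q_t^*(a)\in[0,\tau]$. Since $V^*_{\bar T+1}=Y$,
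$$
WYu_{\bar T}-V_1^*=\sum_t\{W_tu_tV^*_{t+1}-W_{t-1}u_{t-1}V_t^*\}.
$$
In the first term, condition on $(H_t,A_t)$ to replace $V^*_{t+1}$ by $Q_t^*(A_t)$. Then apply (3.1) to the part involving $z_t(A_t)$. In the second term, use $u_{t-1}=\sum_az_t(a)$. This gives
$$
E[WYu_{\bar T}]=V^*+E\sum_t\Big\{W_tq_t(A_t)Q_t^*(A_t)-W_{t-1}\sum_az_t(a)\Delta_t(a)\Big\}.
$$
Substituting and completing the square,
$$
\mathcal L(q,f)-\mathcal L^*=\tfrac12\|q-Q^*\|^2+E\sum_tW_{t-1}\sum_a\{z_t(a)\Delta_t(a)+\tau z_t(a)_-\}.
$$
Each term in braces is nonnegative, because $0\le\Delta_t\le\tau$.

If $q\ge0$, define $f_t(a)=u_{t-1}\pi_t^*(a)$ recursively. Then $z=f\ge0$, and $z_t(a)=0$ whenever $\Delta_t(a)>0$. The last expectation therefore vanishes. The final assertion follows by taking $q=Q^*$. ∎

Thus, up to a constant, the squared distance to $Q^*$ is a partial minimum of a convex risk. No fitted value is substituted into the regression of an earlier stage.

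**Remark 6.3.** The constant $k^T$ in (6.1) cannot be reduced for any concave surrogate that shares two properties of $\psi_h$. The first is that $V_\psi^*=V^*$ always. The second is that each deterministic regime $\pi$ has a score with $\psi(f)=\prod_t\pi_t(A_t)$.

To see this, take $T$ stages and no covariates. Let $\bar f$ be the average of the scores of the $k^T$ treatment sequences. Concavity gives $\psi(\bar f)\ge k^{-T}$ on every sequence. Let $Y=0$ on the sequence selected by $\pi^{\bar f}$, and $Y=\tau$ on all others. The regret is then $\tau$, while the surrogate regret is at most $\tau k^{-T}$.

The surrogates (4.3) are affine where the plan is positive. We next show that some such degeneracy is necessary. Take two stages, treatments $\pm1$ assigned with probability $1/2$, no censoring, and outcomes in $\{y_0,y_1\}$ with $0<y_0<y_1$. We allow an arbitrary loss $\ell(\alpha,\beta;a_1,a_2,y)$, with scores $\alpha\in\mathbb R^{d_1}$ and $\beta\in\mathbb R^{d_2}$. The risk of $f$ is $E\,\ell(f_1(H_1),f_2(H_2);A_1,A_2,Y)$. Put
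$$
\bar\ell_a(\alpha,\beta)=\sum_{a_2,y}\ell(\alpha,\beta;a,a_2,y).
$$

**Theorem 6.4.** *Suppose that $\ell$ is bounded below, and is convex and twice continuously differentiable in $(\alpha,\beta)$. Suppose also that:*

*(i) the Hessian of $\bar\ell_a$ in $\beta$ is everywhere positive definite, for $a=\pm1$;*

*(ii) $\bar\ell_+(\alpha,\beta_+)+\bar\ell_-(\alpha,\beta_-)\to\infty$ as $|(\alpha,\beta_+,\beta_-)|\to\infty$.*

*Then there are two distributions that have a common risk minimizer but different unique optimal first treatments. Hence no rule for converting scores into a regime makes $\ell$ Fisher consistent.*

*Proof.* We may assume that $\ell\ge0$. Let $H_1$ be constant and $H_2=(A_1,X)$, where $X\in[-1,1]$ has density $\nu_a$ given $A_1=a$. Let
$$
P(Y=y_1\mid H_2,A_2)=\tfrac12+\tfrac14A_2X .
$$
Then
$$
Q_1^*(a)=\frac{y_0+y_1}2+\frac{y_1-y_0}4\int|x|\,\nu_a(x)\,dx. \tag{6.3}
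$$

Let $r_a(\alpha,\beta,x)$ be the expected loss given $H_2=(a,x)$. It is a combination of the four terms of $\bar\ell_a$, with coefficients that are affine in $x$ and at least $1/8$. By (i) and (ii), it has a unique minimizer $\beta_a(\alpha,x)$ in $\beta$. By the implicit function theorem, this minimizer is continuously differentiable. Thus $\Phi_a(\alpha,x)=\min_\beta r_a(\alpha,\beta,x)$ is convex in $\alpha$, and its gradient
$$
\nabla_\alpha\Phi_a(\alpha,x)=(\nabla_\alpha r_a)(\alpha,\beta_a(\alpha,x),x)
$$
is continuously differentiable in $(\alpha,x)$.

After minimization over $f_2$, the risk is the convex function
$$
R(\alpha)=\frac12\sum_a\int\Phi_a(\alpha,x)\,\nu_a(x)\,dx .
$$
By (ii), $R(\alpha)\to\infty$ as $|\alpha|\to\infty$. Let $\alpha^*$ minimize $R$ when $\nu_+=\nu_-=1/2$, and put $\gamma(x)=\nabla_\alpha\Phi_+(\alpha^*,x)$.

Let $g$ be the residual of $|x|$ after projection in $L_2[-1,1]$ onto the span of $1$ and the coordinates of $\gamma$. Every function in this span is continuously differentiable, and $|x|$ is not. So $g$ is continuous and nonzero, and
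$$
\int g=0,\qquad\int g\gamma=0,\qquad\int|x|\,g=\int g^2>0 .
$$
For small $\varepsilon>0$, consider the two distributions with $\nu_-=1/2$ and $\nu_+=1/2\pm\varepsilon g$. Under both, $\nabla R(\alpha^*)=0$. Hence the score given by $f_1=\alpha^*$ and $f_2(a,x)=\beta_a(\alpha^*,x)$ minimizes both risks. By (6.3), the unique optimal first treatment is $+1$ under one distribution and $-1$ under the other. ∎

The theorem covers the exponential, logistic and quadratic surrogates studied by Laha et al. (2024). Unlike their result, it allows scores of any finite dimension, any dependence on the outcome, and any rule for converting scores into treatments.

We now turn to the algorithm. The next bound places no condition on $\hat m$, and it does not require $\Theta_0$ to contain an optimal regime.

**Theorem 6.5.** *Let $0<\eta<1$ and $s=\sqrt{2\log(1/\eta)}$, and put*
$$
r_n=kTB(4+s)/\sqrt n .
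$$
*If $\mathbb H$ has finite dimension $d$, one may instead take*
$$
r_n=2kTB\{2d\log(3n)+2\log(1/\eta)+3\}/n .
$$
*With probability at least $1-\eta$, for all $\|\theta\|\le B$,*
$$
V(\hat\sigma)\ge V_{\psi_h}(\hat f)\ge m_0+\langle\theta,m\rangle-2\Lambda D_n(\theta)-\langle\hat\theta-\theta,\hat m-m\rangle-\Lambda r_n. \tag{6.4}
$$
*In particular, with the same probability, for all $\theta\in\Theta_0$,*
$$
V(\sigma^\theta)-V(\hat\sigma)\le\langle\hat\theta-\theta,\hat m-m\rangle+\Lambda r_n. \tag{6.5}
$$

*Proof.* By Lemma A.1, with probability at least $1-\eta$ we have $D\le2D_n+r_n$ on the whole ball. On this event, (5.1) gives
$$
V_{\psi_h}(\hat f)\ge m_0+\{\langle\hat\theta,\hat m\rangle-2\Lambda D_n(\hat\theta)\}-\langle\hat\theta,\hat m-m\rangle-\Lambda r_n .
$$
By (5.2), the term in braces is at least its value at $\theta$. This proves (6.4).

Almost surely $D_n$ vanishes on a countable dense subset of $\Theta_0$, and so by continuity on all of $\Theta_0$. Since (5.1) holds with equality on $\Theta_0$, we obtain (6.5). ∎

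We say that the features are *universal* if, for every distribution, the scores $f^\theta$, $\theta\in\mathbb H$, are dense in the norm $E\sum_t\sum_a|f_t(a)|$. For Euclidean histories, one Gaussian kernel for each pair $(t,a)$ gives universal features [Steinwart and Christmann (2008), Theorem 4.63].

**Corollary 6.6.** *Let $\hat m$ be given by (5.3), and put $e_n=\mathbb E_n[\delta|\hat G-G|]$.*

*(a) With probability at least $1-2\eta$,*
$$
\sup_{\theta\in\Theta_0}V(\sigma^\theta)-V(\hat\sigma)\le B\Lambda\Big\{\frac{3kT(2+s)}{\sqrt n}+\frac{4e_n}K\Big\}.
$$

*(b) Suppose that the features are universal, that $B=B_n\to\infty$, and that $B_n(n^{-1/2}+e_n)\to0$ in probability. Then $V(\hat\sigma)$ and $V(\hat\pi)$ both converge to $V^*$ in probability.*

*Proof.* (a) Let $\tilde m$ be (5.3) with $G$ in place of $\hat G$. Then $\|\hat m-\tilde m\|\le2\Lambda e_n/K$. The vector $\tilde m$ is an average of independent terms with mean $m$ and norm at most $2\Lambda$, so $E\|\tilde m-m\|\le2\Lambda/\sqrt n$. By the bounded differences inequality, with probability at least $1-\eta$,
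$$
\|\hat m-m\|\le2\Lambda\{(1+s)/\sqrt n+e_n/K\}. \tag{6.6}
$$
Substitute this in (6.5), using $\|\hat\theta-\theta\|\le2B$ and $kT\ge2$.

(b) Let $z^*=z^{\pi^*}$, regarded also as a score. By (4.2),
$$
\sum_a|z^\theta_t(a)-z^*_t(a)|\le2\sum_{j\le t}\sum_a|f^\theta_j(a)-z^*_j(a)| .
$$
Hence for each $\varepsilon>0$, universality gives a fixed $\theta$ with $m_0+\langle\theta,m\rangle\ge V^*-\varepsilon$ and $\Lambda D(\theta)\le\varepsilon$. For large $n$, this $\theta$ lies in the ball. Now (6.4), (6.6) and the law of large numbers give $V_{\psi_h}(\hat f)\ge V^*-3\varepsilon-o_P(1)$. Both claims follow from Theorem 6.1. ∎

Goldberg and Kosorok (2012) assume independent censoring and a positive probability of surviving beyond $\tau$. The Kaplan–Meier estimator then has error $O_P(n^{-1/2})$ uniformly on $[0,\tau]$ [Bitouzé, Laurent and Massart (1999)], so $e_n=O_P(n^{-1/2})$. In their setting, part (a) gives root-$n$ regret within the class, and part (b) gives consistency with no assumption on the Q-functions. Under dependent censoring, the same conclusions hold for any $\hat G$ that meets the stated rates.

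The second corollary shows that, in finite dimensions, the error of $\hat m$ alone controls the regret to first order.

**Corollary 6.7.** *Let $\mathbb H$ have finite dimension, let $B$ be fixed, and suppose that $\sqrt n(\hat m-m)$ converges in distribution to $Z$. Let $V_0=\max_{\Theta_0}V(\sigma^\theta)$, and let $\Theta^*$ be the set of maximizers. Then for every $x>0$,*
$$
\limsup_nP\{\sqrt n(V_0-V(\hat\sigma))\ge x\}\le P\Big\{\max_{\theta,\theta'\in\Theta^*}\langle\theta-\theta',Z\rangle\ge x\Big\}.
$$
*If the maximizer is unique, then $(V_0-V(\hat\sigma))_+=o_P(n^{-1/2})$.*

*Proof.* Let $J(\theta)=m_0+\langle\theta,m\rangle-2\Lambda D(\theta)$. The ball is compact and $N(\theta)$ is uniformly Lipschitz, so the objective in (5.2) converges uniformly in probability to $J-m_0$. Hence $J(\hat\theta)\ge V_0-o_P(1)$.

It suffices to consider the event $\{V(\hat\sigma)\le V_0\}$. On this event, (5.1) gives $J(\hat\theta)+\Lambda D(\hat\theta)\le V_0$. Therefore $D(\hat\theta)=o_P(1)$ and $m_0+\langle\hat\theta,m\rangle\ge V_0-o_P(1)$. Since $D$ is continuous and vanishes only on $\Theta_0$, compactness shows that the distance from $\hat\theta$ to $\Theta^*$ is $o_P(1)$ on this event.

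Apply (6.5) with a fixed $\theta\in\Theta^*$, the finite-dimensional $r_n$, and $\eta=1/n$. On the same event,
$$
\sqrt n(V_0-V(\hat\sigma))\le\max_{\theta,\theta'\in\Theta^*}\langle\theta-\theta',\sqrt n(\hat m-m)\rangle+o_P(1).
$$
The continuous mapping and portmanteau theorems complete the proof. ∎

On $\Theta_0$ we have $\langle\theta-\theta',m\rangle=V(\sigma^\theta)-V(\sigma^{\theta'})$. An efficient estimator of $m$ is therefore efficient for all these contrasts at once, and its nuisance functions do not depend on the candidate regime. Doubly robust estimators of such a mean, efficient under the usual conditions on the nuisance estimates, are available for history-dependent censoring and unknown treatment probabilities [van der Laan and Robins (2003)]. For related single-stage bounds see Athey and Wager (2021) and Luedtke and Chambaz (2020).

## 7. Examples

### 7.1. Two stages and two treatments

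Take $f_1(a)=ag_1/2$ and $f_2(a)=ag_2/4$, and put $x=A_1g_1$ and $y=A_2g_2$. Then
$$
z_1(\pm A_1)=\frac{1\pm x}2,\qquad z_2(\pm A_2)=\frac{1+x\pm y}4 ,
$$
and $4\psi_h-1$ is the function $\psi_0$ in (1.1). By Theorem 6.1, the regret of the signs of $g_1$ and $g_2$ is at most their $\psi_0$-regret.

For $|x|\le1$, the second score can move without penalty over $|y|\le1+x$. For $\psi_h$, the supremum (2.1) is attained at an end of this interval and equals $\frac{1+x}2\max(Q_+,Q_-)$. This is how the maximum reaches the first stage.

Replacing $x_+$ in (4.3) by any smooth penalty preserves consistency. Replacing it by $\log(1+e^x)$, which is positive everywhere, destroys consistency, by Theorem 6.4.

### 7.2. A misspecified product class

Let $\Pi$ consist of the regimes of the form $\pi_t(a)=\langle w_t,\varphi_t(H_t,a)\rangle$, where the $\varphi_t$ are kernel features of norm at most 1, $\|w_t\|\le b$ and $b\ge1$. The value is multilinear in $(w_1,\dots,w_T)$, and in general it is not concave. Let $\mathbb H$ be the direct sum over $t$ of the tensor product spaces, and place
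$$
\phi_t(a)=\varphi_1(A_1)\otimes\dots\otimes\varphi_{t-1}(A_{t-1})\otimes\varphi_t(a)
$$
in the $t$th summand. The associated kernel is a product of the stagewise kernels.

The vector $\theta=(w_1,\,w_1\otimes w_2,\dots)$ has norm at most $\sqrt T\,b^T$ and satisfies $f^\theta=z^\pi$. With $B=\sqrt T\,b^T$, Corollary 6.6(a) therefore bounds $\sup_{\pi\in\Pi}V(\pi)-V(\hat\sigma)$. A polynomial-time algorithm thus competes with the best regime in $\Pi$, although $\Pi$ need not contain an optimal rule at any stage.

### 7.3. Constraints and several outcomes

Consider finitely many bounded nonnegative outcomes, such as survival time and the indicator of freedom from severe toxicity. Let $v(\pi)$ be the vector of their means, and let $v_h(f)$ be the vector of their hinge surrogate values. Lemma 4.1(a) does not involve the outcome. So $v_h(f)\le v(\sigma^f)$ in every coordinate, while $v_h(z^\pi)=v(\pi)$.

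Let $U$ be concave and nondecreasing in each coordinate, with the value $-\infty$ allowed in order to express constraints. Taking the supremum over bounded scores,
$$
\sup_fU(v_h(f))=\sup_\pi U(v(\pi)).
$$
The left-hand side is a concave maximization, and $U(v(\sigma^f))\ge U(v_h(f))$. Maximizing survival subject to a limit on toxicity is therefore also a convex problem.

## 8. Summary

We constructed concave Fisher consistent surrogates for multistage treatment regimes, and a convex loss for the optimal Q-functions. We showed that smooth coercive convex losses can be consistent only if they degenerate in the later-stage score. For censored data, the construction reduces the search for a regime to one estimation problem and one convex program.

The results have three limitations. First, the scores must approximate plans, which are products of stagewise rules. They depend on the whole history, and the fitted regime need not belong to the class with which it competes. Second, the finite sample constants grow exponentially with the number of stages, and we have not studied the algorithm numerically. Third, under dependent censoring the quality of $\hat G$ or $\hat m$ is a hypothesis of our bounds.

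It remains open whether a convex loss can be consistent for Markov decision processes when each score depends only on the current state.

## Appendix: Supplementary proofs

**Lemma A.1.** *For either choice of $r_n$ in Theorem 6.5, with probability at least $1-\eta$,*
$$
\sup_{\|\theta\|\le B}\{D(\theta)-2D_n(\theta)\}\le r_n .
$$

*Proof.* Put $M=2kTB$. The variable $\delta N(\theta)$ is a sum of at most $kT$ terms. Each is a 1-Lipschitz function of $\langle\theta,\zeta_t(a)\rangle$ that vanishes at zero. Hence $0\le\delta N(\theta)\le M$, and $\delta N(\theta)$ is $2kT$-Lipschitz in $\theta$.

For the first choice of $r_n$, apply symmetrization and then the contraction principle to each term [Boucheron, Lugosi and Massart (2013), Chapter 11]. A Rademacher average of $n$ vectors of norm at most 2 has expected norm at most $2/\sqrt n$. Therefore
$$
E\sup_\theta(D-D_n)\le2kT\cdot2B/\sqrt n=2M/\sqrt n .
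$$
By the bounded differences inequality, with probability at least $1-\eta$ the supremum exceeds its mean by at most $M\sqrt{\log(1/\eta)/(2n)}$. The sum of these two bounds is $r_n$, and $D-2D_n\le D-D_n$.

For the second choice, use $e^{-x}\le1-x/2$ on $[0,1]$ to obtain
$$
E\,e^{-\delta N(\theta)/M}\le e^{-D(\theta)/(2M)} .
$$
By Markov's inequality, for fixed $\theta$ and $v>0$,
$$
P\{D(\theta)-2D_n(\theta)>2Mv/n\}\le e^{-v}.
$$
The ball has a $(B/n)$-net with at most $(3n)^d$ points. Take a union bound over this net with $v=d\log(3n)+\log(1/\eta)$. Passing from the net to the ball changes $D-2D_n$ by at most $3M/n$, which gives the result. ∎

## References

Abbasi-Yadkori, Y., Bartlett, P. L. and Malek, A. (2014). Linear programming for large-scale Markov decision problems. *Proc. ICML*.

Athey, S. and Wager, S. (2021). Policy learning with observational data. *Econometrica* **89** 133–161.

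Bitouzé, D., Laurent, B. and Massart, P. (1999). A Dvoretzky–Kiefer–Wolfowitz type inequality for the Kaplan–Meier estimator. *Ann. Inst. Henri Poincaré Probab. Stat.* **35** 735–763.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

Cao, Y., Bao, H., Feng, L. and An, B. (2025). Establishing linear surrogate regret bounds for convex smooth losses via convolutional Fenchel–Young losses. *Proc. NeurIPS*.

Cho, H., Holloway, S. T., Couper, D. J. and Kosorok, M. R. (2023). Multi-stage optimal dynamic treatment regimes for survival outcomes with dependent censoring. *Biometrika* **110** 395–410.

Frongillo, R. and Waggoner, B. (2021). Surrogate regret bounds for polyhedral losses. *Proc. NeurIPS*.

Goldberg, Y. and Kosorok, M. R. (2012). Q-learning with censored data. *Ann. Statist.* **40** 529–560.

Koller, D. and Megiddo, N. (1992). The complexity of two-person zero-sum games in extensive form. *Games Econom. Behav.* **4** 528–552.

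Laha, N., Sonabend-W, A., Mukherjee, R. and Cai, T. (2024). Finding the optimal dynamic treatment regimes using smooth Fisher consistent surrogate loss. arXiv:2111.02826.

Laha, N., Chapagain, N., Cicherski, V. and Sonabend-W, A. (2025). On Fisher consistency of surrogate losses for optimal dynamic treatment regimes with multiple categorical treatments per stage. arXiv:2505.17285.

Lee, Y., Lin, Y. and Wahba, G. (2004). Multicategory support vector machines. *J. Amer. Statist. Assoc.* **99** 67–81.

Luedtke, A. and Chambaz, A. (2020). Performance guarantees for policy learning. *Ann. Inst. Henri Poincaré Probab. Stat.* **56** 2162–2188.

Manne, A. S. (1960). Linear programming and sequential decisions. *Management Sci.* **6** 259–267.

Mehta, P. G. and Meyn, S. P. (2020). Convex Q-learning, Part 1: Deterministic optimal control. arXiv:2008.03559.

Murphy, S. A. (2003). Optimal dynamic treatment regimes. *J. R. Stat. Soc. Ser. B* **65** 331–366.

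Murphy, S. A. (2005). A generalization error for Q-learning. *J. Mach. Learn. Res.* **6** 1073–1097.

Nachum, O., Dai, B., Kostrikov, I., Chow, Y., Li, L. and Schuurmans, D. (2019). AlgaeDICE: Policy gradient from arbitrary experience. arXiv:1912.02074.

Robins, J. M. (2004). Optimal structural nested models for optimal sequential decisions. In *Proceedings of the Second Seattle Symposium in Biostatistics* 189–326. Springer.

Rockwell, E. M., Kosorok, M. R. and Freeman, N. L. B. (2026). Backward Bayesian outcome weighted learning. arXiv:2608.00317.

Sakaguchi, S. (2024). Policy learning for optimal dynamic treatment regimes with observational data. arXiv:2404.00221.

Shalev-Shwartz, S., Shamir, O. and Sridharan, K. (2011). Learning kernel-based halfspaces with the 0–1 loss. *SIAM J. Comput.* **40** 1623–1646.

Steinwart, I. and Christmann, A. (2008). *Support Vector Machines*. Springer.

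van der Laan, M. J. and Robins, J. M. (2003). *Unified Methods for Censored Longitudinal Data and Causality*. Springer.

von Stengel, B. (1996). Efficient computation of behavior strategies. *Games Econom. Behav.* **14** 220–246.

Xue, F., Zhang, Y., Zhou, W., Fu, H. and Qu, A. (2022). Multicategory angle-based learning for estimating optimal dynamic treatment regimes with censored data. *J. Amer. Statist. Assoc.* **117** 1438–1451.

Zhang, B., Tsiatis, A. A., Laber, E. B. and Davidian, M. (2013). Robust estimation of optimal dynamic treatment regimes for sequential treatment decisions. *Biometrika* **100** 681–694.

Zhao, Y., Zeng, D., Rush, A. J. and Kosorok, M. R. (2012). Estimating individualized treatment rules using outcome weighted learning. *J. Amer. Statist. Assoc.* **107** 1106–1118.

Zhao, Y.-Q., Zeng, D., Laber, E. B. and Kosorok, M. R. (2015). New statistical learning methods for estimating optimal dynamic treatment regimes. *J. Amer. Statist. Assoc.* **110** 583–598.
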